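\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\indic}{\mathbf{1}}

\begin{document}

\title[On the second moment threshold of multi-species spherical models]{On the sharpness of the second moment threshold in multi-species spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second moment method bounds the critical inverse-temperature $\beta_c$ of a multi-species spherical mixed $p$-spin model from below by an explicit threshold $\beta_m$. Subag proved that $\beta_m=\beta_c$ exactly when a certain Hessian matrix is singular. We give a short, elementary proof of this theorem, which also removes its positivity assumption on the mixture. The difficult implication is obtained from Jensen's inequality and the invariance of a quadratic Hamiltonian under rotations of a pair of configurations.
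\end{abstract}

\maketitle

\section{Introduction}

At high temperature, the free energy of a spin glass with no external field is asymptotically equal to its annealed value, obtained by averaging the partition function before taking the logarithm. This persists up to a critical inverse-temperature $\beta_c$. Lower bounds on $\beta_c$ come cheaply from moment computations. Upper bounds are harder, since the failure of a moment computation says nothing by itself about the typical size of the partition function.

For the multi-species spherical models, Subag \cite{Subag} determined when the lower bound given by the second moment is the true critical value. The purpose of this note is to give a simpler proof of his theorem.

\subsection{Definition of the model}

Fix a finite set $\S$ of species. For each $N$, split $\{1,\ldots,N\}$ into sets $I_s$, $s\in\S$, whose sizes $N_s$ satisfy $N_s/N\to\lambda(s)>0$. Throughout, $N$ is large. For $\bx,\by\in\R^N$, write $\bx_s=(x_i)_{i\in I_s}$ and
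\[
R_s(\bx,\by)=\frac{\bx_s\cdot\by_s}{N_s},\qquad R(\bx,\by)=\big(R_s(\bx,\by)\big)_{s\in\S}.
\]
Operations on vectors in $\R^\S$, including the absolute value, are coordinatewise, and a number stands for the corresponding constant vector. The configuration space $S_N=\{\bs\in\R^N:R(\bs,\bs)=1\}$ is a product of spheres, and $\mu$ denotes its uniform probability measure.

A \emph{mixture} is a power series
\[
\xi(x)=\sum_{p\in\mathbb{Z}_+^\S,\ |p|\geq2}\Delta_p^2\prod_{s\in\S}x(s)^{p(s)},\qquad |p|:=\sum_{s\in\S}p(s),
\]
which converges at $x=1+\epsilon$ for some $\epsilon>0$. Its Hamiltonian is
\begin{equation}\label{eq:H}
H_N(\bs)=\sqrt N\sum_p\Delta_p\Big\langle J_p,\ \bigotimes_{s\in\S}\big(\bs_s/\sqrt{N_s}\big)^{\otimes p(s)}\Big\rangle,
\end{equation}
where the $J_p$ are independent tensors with i.i.d.\ standard normal entries. This is the centered Gaussian process with covariance $\E H_N(\bs)H_N(\bs')=N\xi(R(\bs,\bs'))$. We call $\xi$ \emph{quadratic} if $\Delta_p=0$ whenever $|p|\geq3$. In that case \eqref{eq:H} defines a quadratic form on all of $\R^N$.

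For $\beta\geq0$, set
\[
Z_{N,\beta}=\int_{S_N}e^{\beta H_N(\bs)}d\mu(\bs),\qquad F_{N,\beta}=\frac1N\log Z_{N,\beta}.
\]
The gap between the annealed and the mean free energy depends on $\beta$ and $\xi$ only through the mixture $\beta^2\xi$. We denote it by
\[
D_N(\beta^2\xi):=\frac1N\log\E Z_{N,\beta}-\E F_{N,\beta}=\frac12\beta^2\xi(1)-\E F_{N,\beta}\geq0.
\]
The critical inverse-temperature is
\[
\beta_c:=\sup\Big\{\beta\geq0:\ \lim_{N\to\infty}D_N(\beta^2\xi)=0\Big\}.
\]
The gap is non-decreasing in $\beta$ (Lemma \ref{lem:mono} below), so it tends to zero for every $\beta<\beta_c$.

\subsection{The second moment method}

Assume from now on that $\xi\not\equiv0$. The exponential contribution of pairs with overlap $r\in(-1,1)^\S$ to the ratio $\E Z_{N,\beta}^2/(\E Z_{N,\beta})^2$ is
\[
f_\beta(r):=f_0(r)+\beta^2\xi(r),\qquad f_0(r):=\frac12\sum_{s\in\S}\lambda(s)\log\big(1-r(s)^2\big).
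\]
Accordingly, the second moment threshold is
\[
\beta_m:=\max\big\{\beta\geq0:\ f_\beta(r)\leq0\text{ for all }r\in[0,1)^\S\big\}.
\]
Let $\Lambda$ be the diagonal matrix with entries $\lambda(s)$. We have
\begin{equation}\label{eq:f0}
f_0(r)\leq-\tfrac12\,r\cdot\Lambda r.
\end{equation}
Since $\xi(r)\leq\xi(1)\max_s r(s)^2$ on $[0,1]^\S$ and $\xi(1/2)>0$, it follows that $0<\beta_m<\infty$. The function $f_\beta$ and its gradient vanish at the origin, and its Hessian there is
\[
M_\beta:=\nabla^2f_\beta(0)=\beta^2A-\Lambda,\qquad A:=\nabla^2\xi(0).
\]

\subsection{Main results}

We prove the following.

\begin{thm}\label{thm:main}
For any mixture $\xi\not\equiv0$ we have $\beta_m\leq\beta_c$, with equality if and only if $M_{\beta_m}$ is singular.
\end{thm}

This is \cite[Theorem 1]{Subag}, where it is assumed in addition that $\xi>0$ on $[0,1]^\S\setminus\{0\}$. That assumption excludes, for example, the bipartite mixture $\xi(x)=x(1)x(2)$. We will not need it.

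When $M_{\beta_m}$ is regular, the inequality $\beta_m<\beta_c$ comes from Talagrand's truncated second moment method \cite{Talagrand2000}. Here we follow \cite{Subag}, with some shortcuts. The substance of the theorem is the singular case, which is immediate from the next statement (compare \cite[Proposition 2]{Subag}).

\begin{prop}\label{prop:negative}
If $\beta<\beta_c$, then $M_\beta$ is negative definite.
\end{prop}

By continuity, $M_{\beta_c}$ is negative semi-definite. This recovers the lemma in the appendix of \cite{Subag}, without its hypotheses on the overlap and on the number of non-zero coefficients.

Subag proves Proposition \ref{prop:negative} by estimating the free energy of bands around typical points of an energy level set. This involves volume bounds for level sets, conditional concentration, Lipschitz bounds on the Hamiltonian, and an analysis of the model induced on a band, which in turn uses a Ghirlanda--Guerra perturbation and the multi-species positivity principle.

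One may instead start from a formula for the limiting free energy. For one species, Theorem \ref{thm:main} follows from Talagrand's description of the high-temperature phase \cite{Talagrand2006}, as noted in \cite{Subag}. For the bipartite $2$-spin model, Baik and Lee \cite{BaikLee} computed the free energy using random matrix theory. A Parisi formula for convex mixtures was proved by Bates and Sohn \cite{BatesSohn}. Recently, Chen and Mourrat \cite{ChenMourrat} found the limit without convexity, by combining Hamilton--Jacobi equations with cavity computations, and Chen, Issa and Mourrat \cite{ChenIssaMourrat} identified it with the Crisanti--Sommers formula.

Our proof uses none of these results or tools. It rests on the following inequality, which allows us to remove one species at a time.

\begin{prop}\label{prop:quadratic}
Suppose that $\xi$ is quadratic and $0<\beta<\beta_c$. Then for any $t\in\S$ and any $r\in\R^\S$ close enough to the origin,
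\[
f_\beta(r)\leq\sup\big\{f_\beta(u):\ u\in(-1,1)^\S,\ u(t)=0\big\}.
\]
\end{prop}

The idea is that for a quadratic mixture, $f_\beta$ has a second meaning. Take two copies of the system, with squared radii multiplied by $1+r$ and by $1-r$. Counting the change in volume, the sum of their annealed free energies is $\beta^2\xi(1)+f_\beta(r)$. For $\beta<\beta_c$ and small $r$, this is also the sum of their true free energies. Now rotate a pair of configurations $(\bx,\by)$ by an angle $\theta$. The total energy, the volume and the sum of the squared radii are unchanged, and for some $\theta$ the two radii of species $t$ become equal. The annealed upper bound at the new radii then gives the proposition. The overlap of $\bx$ and $\by$ never has to be controlled.

Rotating two copies of a Gaussian integral is a classical device, used for instance by Lieb \cite{Lieb} to identify the maximizers of Gaussian kernels. In the spherical $2$-spin model, a linear change of variables among replicas was used by Husson and Ko \cite{HussonKo} to treat constrained overlaps. We are not aware of an earlier use of such a rotation to bound $\beta_c$.

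Section \ref{sec:main} derives Proposition \ref{prop:negative} and Theorem \ref{thm:main} from Proposition \ref{prop:quadratic}, and Section \ref{sec:quadratic} proves the latter. The only non-elementary fact we quote is the standard Gaussian concentration inequality (see \cite[Theorem 1.2]{Panchenko}): for $\beta,a>0$,
\begin{equation}\label{eq:conc}
\P\big(|F_{N,\beta}-\E F_{N,\beta}|\geq a\big)\leq2\exp\Big(-\frac{Na^2}{4\beta^2\xi(1)}\Big).
\end{equation}
It is needed only for the lower bounds on $\beta_c$.

\section{Proof of the main results assuming Proposition \ref{prop:quadratic}}\label{sec:main}

\subsection{Proof of Proposition \ref{prop:negative}}

We begin with a standard monotonicity property, which is used for the same purpose in \cite{Subag}.

\begin{lem}\label{lem:mono}
If each coefficient of a mixture $\bar\xi$ is at most the corresponding coefficient of $\xi$, then $D_N(\bar\xi)\leq D_N(\xi)$.
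\end{lem}

\begin{proof}
In law, $H_N=\bar H_N+\hat H_N$ for independent Hamiltonians with mixtures $\bar\xi$ and $\xi-\bar\xi$. Jensen's inequality in $\hat H_N$ gives
\[
\E\log\int e^{H_N}d\mu\leq\E\log\int e^{\bar H_N}d\mu+\frac N2\big(\xi(1)-\bar\xi(1)\big).\qedhere
\]
\end{proof}

For $\beta<\beta'$, the matrix $M_\beta$ is a convex combination of $M_{\beta'}$ and $-\Lambda$, with positive weight on $-\Lambda$. It therefore suffices to show that $M_\beta$ is negative semi-definite for all $0<\beta<\beta_c$.

Suppose this fails for some such $\beta$. Among the vectors $v$ with $v\cdot M_\beta v>0$, choose one whose support $T\subset\S$ has minimal size, and fix $t\in T$. For $u\in\R^\S$, let $u_T$ agree with $u$ on $T$ and vanish elsewhere. Define
\[
\bar\xi(u):=\tfrac12\,u_T\cdot Au_T,\qquad\bar f_\beta:=f_0+\beta^2\bar\xi.
\]
The quadratic mixture $\bar\xi$ is obtained from $\xi$ by deleting terms. By Lemma \ref{lem:mono}, its critical inverse-temperature is at least $\beta_c$, so Proposition \ref{prop:quadratic} applies to $\bar f_\beta$.

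If $u(t)=0$, the support of $u_T$ is smaller than $T$. Hence, by \eqref{eq:f0} and minimality,
\[
\bar f_\beta(u)\leq\tfrac12\,u_T\cdot M_\beta u_T\leq0.
\]
Proposition \ref{prop:quadratic} now says that $\bar f_\beta\leq0$ near the origin. But for small $\alpha>0$,
\[
\bar f_\beta(\alpha v)=\tfrac12\alpha^2\,v\cdot M_\beta v+O(\alpha^4)>0,
\]
a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Both lower bounds on $\beta_c$ will come from the following form of the truncated second moment method.

\begin{lem}\label{lem:truncated}
Let $\beta>0$. Suppose that for every $r\in[0,1)^\S$ there is some $b\in[0,\beta]$ such that
\begin{equation}\label{eq:b}
f_b(r)+(\beta-b)^2\xi(1)\leq0.
\end{equation}
Then $\beta\leq\beta_c$.
\end{lem}

\begin{proof}
Consider
\[
X:=e^{-N\beta^2\xi(1)/2}\int e^{\beta H_N(\bs)}\indic\{H_N(\bs)\leq N\beta\xi(1)\}\,d\mu(\bs).
\]
Tilting by $e^{\beta H_N(\bs)}$ shifts the mean of $H_N(\bs)$ to $N\beta\xi(1)$, so $\E X=1/2$.

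If $R(\bs,\bs')=r$, then $V=H_N(\bs)+H_N(\bs')$ has variance at most $2N(\xi(1)+\xi(|r|))$. When both points satisfy the truncation, $\beta V\leq bV+2N(\beta-b)\beta\xi(1)$ for all $b\in[0,\beta]$. Taking the expectation of the exponential and optimizing over $b$ for each pair, we get
\[
\E X^2\leq\iint e^{Nh(R(\bs,\bs'))}d\mu(\bs)d\mu(\bs'),\qquad h(r):=\min_{0\leq b\leq\beta}\big\{b^2\xi(|r|)+(\beta-b)^2\xi(1)\big\}.
\]
Under $\mu\otimes\mu$, the overlap has density $C_N\prod_s(1-r(s)^2)^{(N_s-3)/2}$ on $(-1,1)^\S$, with $C_N$ of polynomial order. The $N$-th root of this density converges uniformly to $e^{f_0(r)}$. Since $h$ is bounded and $f_0+h\leq0$ by \eqref{eq:b}, we obtain $\E X^2\leq e^{o(N)}$.

By the Paley--Zygmund inequality, $\P(X\geq1/4)\geq e^{-o(N)}$. On this event $F_{N,\beta}\geq\frac12\beta^2\xi(1)-\frac1N\log4$. In view of \eqref{eq:conc}, this forces $D_N(\beta^2\xi)\to0$.
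\end{proof}

Taking $b=\beta=\beta_m$ in the lemma shows that $\beta_m\leq\beta_c$. If $M_{\beta_m}$ is singular, then Proposition \ref{prop:negative} rules out $\beta_m<\beta_c$, and so $\beta_m=\beta_c$.

Suppose now that $M_{\beta_m}$ is regular. Since $f_{\beta_m}(r)\leq f_{\beta_m}(|r|)\leq0$, the origin is a maximum of $f_{\beta_m}$, and therefore $M_{\beta_m}$ is negative definite. Choose $\beta_1>\beta_m$ for which $M_{\beta_1}$ is still negative definite. Then $f_{\beta_1}\leq0$ on some neighborhood $U$ of the origin. Outside $U$ we have $f_0\leq-c$ for some $c>0$, by \eqref{eq:f0}.

Let $\beta=(1+\eta)\beta_m$, where $\eta\in(0,1)$ is so small that $\beta\leq\beta_1$ and $4\eta\beta_m^2\xi(1)\leq c$. We check \eqref{eq:b} for $r\in[0,1)^\S$. If $r\in U$, take $b=\beta$ and use $f_\beta(r)\leq f_{\beta_1}(r)\leq0$. If $r\notin U$, take $b=(1-\eta)\beta_m$. Then
\[
f_b(r)=(1-\eta)^2f_{\beta_m}(r)+(2\eta-\eta^2)f_0(r)\leq-c\eta\leq-4\eta^2\beta_m^2\xi(1)=-(\beta-b)^2\xi(1).
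\]
Lemma \ref{lem:truncated} gives $\beta_c\geq\beta>\beta_m$.\qed

\section{Proof of Proposition \ref{prop:quadratic}}\label{sec:quadratic}

Here $H_N$ is a quadratic form on $\R^N$. Write $Q(\bx):=R(\bx,\bx)\in[0,\infty)^\S$ for the vector of normalized squared radii, and let $\nu$ be the image of the measure $e^{\beta H_N(\bx)}d\bx$ under $Q$. For $\epsilon\in(0,1)$, define two compact subsets of $[0,3]^\S\times[0,3]^\S$,
\begin{align*}
K_\epsilon&:=\big\{(q,q'):\ q,q'\geq0,\ \|q+q'-2\|_\infty\leq\epsilon\big\},\\
K'_\epsilon&:=\big\{(q,q')\in K_\epsilon:\ |q(t)-q'(t)|\leq\epsilon\big\}.
\end{align*}
The following deterministic fact, proved in Subsection \ref{subsec:rotation}, says that balancing the two radii of one species costs only a constant factor.

\begin{lem}\label{lem:rotation}
For every $N$ and every quadratic form $H_N$,
\[
\nu^{\otimes2}(K_\epsilon)\leq\frac{6\pi}{\epsilon}\,\nu^{\otimes2}(K'_\epsilon).
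\]
\end{lem}

We first express $\nu$ in terms of partition functions. For $q\in[0,\infty)^\S$, let $\sqrt q\,\bs$ be the point with components $\sqrt{q(s)}\,\bs_s$. The process $H_N(\sqrt q\,\bs)$ on $S_N$ has mixture $x\mapsto\xi(qx)$. Thus its normalized partition function
\[
W(q):=e^{-N\beta^2\xi(q)/2}\int_{S_N}e^{\beta H_N(\sqrt q\,\bs)}d\mu(\bs)
\]
satisfies $\E W(q)=1$. Fix $\beta_1\in(\beta,\beta_c)$. If $q\leq\beta_1/\beta$, the coefficients of $\beta^2\xi(qx)$ are at most those of $\beta_1^2\xi(x)$. So by Lemma \ref{lem:mono},
\begin{equation}\label{eq:W}
\inf_{0\leq q\leq\beta_1/\beta}\frac1N\E\log W(q)\geq-D_N(\beta_1^2\xi)\longrightarrow0.
\end{equation}

Using polar coordinates in each species, and dividing $\nu$ by a deterministic constant (which does not affect Lemma \ref{lem:rotation}), we have
\[
d\nu(q)=w_N(q)W(q)\,dq,\qquad w_N(q):=e^{N\beta^2\xi(q)/2}\prod_{s\in\S}q(s)^{N_s/2-1}.
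\]
Uniformly on $[0,3]^\S$, the function $w_N^{1/N}$ converges to
\[
w(q):=e^{\beta^2\xi(q)/2}\prod_{s\in\S}q(s)^{\lambda(s)/2}.
\]
Because $\xi$ is quadratic, $\xi(1+u)+\xi(1-u)=2\xi(1)+2\xi(u)$, and hence
\begin{equation}\label{eq:wf}
w(1+u)\,w(1-u)=e^{\beta^2\xi(1)+f_\beta(u)},\qquad u\in(-1,1)^\S.
\end{equation}

Next we bound the two sides in Lemma \ref{lem:rotation}. Let $\|r\|_\infty<\min\{1,\beta_1/\beta-1\}$, and let $B_\pm$ be the closed cubes of side $\epsilon$ centered at $1\pm r$. For small $\epsilon$, both lie in $(0,\beta_1/\beta]^\S$, and $B_+\times B_-\subset K_\epsilon$. By Jensen's inequality for the uniform distribution on $B_\pm$,
\[
\log\nu(B_\pm)\geq\log\Big(\epsilon^{|\S|}\min_{B_\pm}w_N\Big)+\epsilon^{-|\S|}\int_{B_\pm}\log W(q)\,dq.
\]
Taking expectations and using \eqref{eq:W}, we obtain
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1N\E\log\nu^{\otimes2}(K_\epsilon)\geq\log\min_{B_+}w+\log\min_{B_-}w.
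\end{equation}
On the other hand,
\[
\nu^{\otimes2}(K'_\epsilon)\leq Y^2\max_{(q,q')\in K'_\epsilon}w_N(q)w_N(q'),\qquad Y:=\int_{[0,3]^\S}W(q)\,dq.
\]
Since $\E\log Y\leq\log\E Y=|\S|\log3$,
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1N\E\log\nu^{\otimes2}(K'_\epsilon)\leq\log\max_{(q,q')\in K'_\epsilon}w(q)w(q').
\end{equation}

By Lemma \ref{lem:rotation}, the right-hand side of \eqref{eq:lower} is at most that of \eqref{eq:upper}. As $\epsilon\downarrow0$, the compact sets $K'_\epsilon$ decrease to the set of pairs $(1+u,1-u)$ with $u\in[-1,1]^\S$ and $u(t)=0$. By the continuity of $w$,
\[
w(1+r)\,w(1-r)\leq\max_{u\in[-1,1]^\S,\ u(t)=0}w(1+u)\,w(1-u).
\]
The product on the right vanishes when $\|u\|_\infty=1$, so the proposition follows from \eqref{eq:wf}.\qed

\subsection{Proof of Lemma \ref{lem:rotation}}\label{subsec:rotation}

For $\theta\in\R/2\pi\mathbb{Z}$, set
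\[
\bx^\theta=\bx\cos\theta+\by\sin\theta,\qquad\by^\theta=-\bx\sin\theta+\by\cos\theta.
\]
The map $(\bx,\by)\mapsto(\bx^\theta,\by^\theta)$ preserves Lebesgue measure on $\R^N\times\R^N$. As $H_N$ and the coordinates of $Q$ are quadratic forms, it also preserves $H_N(\bx)+H_N(\by)$ and $Q(\bx)+Q(\by)$.

Suppose that $(Q(\bx),Q(\by))\in K_\epsilon$. Then $(Q(\bx^\theta),Q(\by^\theta))\in K_\epsilon$ for all $\theta$. The function
\[
g(\theta):=R_t(\bx^\theta,\bx^\theta)-R_t(\by^\theta,\by^\theta)
\]
satisfies $g(\pi/2)=-g(0)$, so it has a zero. Moreover,
\[
|g'(\theta)|=4\big|R_t(\bx^\theta,\by^\theta)\big|\leq2\big(R_t(\bx^\theta,\bx^\theta)+R_t(\by^\theta,\by^\theta)\big)\leq6.
\]
Hence $|g|\leq\epsilon$ on an arc of length $\epsilon/3$. This shows that for all $\bx,\by\in\R^N$,
\[
\frac\epsilon3\,\indic\big\{(Q(\bx),Q(\by))\in K_\epsilon\big\}\leq\int_0^{2\pi}\indic\big\{(Q(\bx^\theta),Q(\by^\theta))\in K'_\epsilon\big\}\,d\theta.
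\]
Integrating against the invariant measure $e^{\beta H_N(\bx)+\beta H_N(\by)}d\bx\,d\by$ gives $\frac\epsilon3\,\nu^{\otimes2}(K_\epsilon)\leq2\pi\,\nu^{\otimes2}(K'_\epsilon)$.\qed

\end{document}
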